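\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\title{On oscillations and the non-existence of the limit value \\ in monotone $N$-player differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

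\begin{document}

\maketitle

\begin{abstract}
We show that the Nash system of a stochastic differential game need not have an ergodic limit. For every number $N\ge2$ of players and every dimension $d\ge3$ we construct a symmetric game on the torus, with non-degenerate noise, a uniformly convex Hamiltonian, a strictly monotone potential coupling and no final cost, whose equilibrium cost per unit time does not converge as the horizon grows. For other data in the same class the equilibrium feedbacks become periodic in time, or the ergodic Nash system has arbitrarily many solutions with different values. These facts follow from a realization theorem: up to a small error, any finite-dimensional flow occurs in a Nash system of this class. The proof rests on a Fourier analysis of a linearized system and on a centre manifold reduction.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 35K55, 35B32, 35B40, 49N70, 49N80.}

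\section{Introduction}

This paper deals with the parabolic system that describes closed-loop equilibria of a stochastic differential game between $N\ge2$ identical players,
\begin{equation}\label{nash}
\partial_t v_i-\sum_{j=1}^N\Delta_jv_i+H(x_i,D_iv_i)+\sum_{j\ne i}H_p(x_j,D_jv_j)\cdot D_jv_i=F(x_i,m^i_x),\qquad i=1,\dots,N,
\end{equation}
and with its ergodic counterpart
\begin{equation}\label{erg}
\lambda_i-\sum_{j=1}^N\Delta_jv_i+H(x_i,D_iv_i)+\sum_{j\ne i}H_p(x_j,D_jv_j)\cdot D_jv_i=F(x_i,m^i_x),\qquad i=1,\dots,N.
\end{equation}
The state $x=(x_1,\dots,x_N)$ varies in $(\T^d)^N$, where $\T=\R/2\pi\Z$. The operators $D_j,\Delta_j$ act on $x_j$, and $m^i_x=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$. Player $i$ steers $dX^i=\alpha^i\,ds+\sqrt2\,dB^i$, observes all the positions, and pays the running cost $L(X^i,\alpha^i)+F(X^i,m^i_X)$, with $H(x,p)=\sup_\alpha\{-\alpha\cdot p-L(x,\alpha)\}$. The variable $t$ is the time left to play. Thus $v(0,\cdot)$ is the vector of final costs, $v_i(T,x)$ is the equilibrium cost of player $i$ in the game of horizon $T$, and $-H_p(x_i,D_iv_i(T,x))$ is his first move. We refer to \cite{BF02,CDLL} for \eqref{nash} and to \cite{BF95} for the existence theory of \eqref{erg}.

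The long time problem for \eqref{nash} consists of three questions. Does the limit value $\lim_{T\to\infty}v_i(T,x)/T$ exist? Do the feedbacks converge to those of a solution to \eqref{erg}? Are the constants $\lambda_i$ in \eqref{erg} unique?

Positive answers are known in two regimes. The first is that of one player, or of two players with opposite interests: there is then a single equation, and the strong maximum principle applies \cite{AB,BS}. The second is the limit $N=\infty$ of Mean-Field Games (MFG), under the Lasry--Lions condition \cite{LL}
\begin{equation}\label{mono}
\int_{\T^d}\big(F(x,m)-F(x,m')\big)\,d(m-m')(x)\ge0\qquad\text{for all probability measures }m,m';
\end{equation}
see \cite{CLLP} for the MFG system and \cite{CP} for the master equation. When \eqref{mono} is dropped, MFG systems do have oscillating and periodic solutions \cite{Cir,CNur}.

Much less is known between these two regimes. Under displacement monotonicity, a turnpike property and the convergence of the values have recently been proved for \emph{open-loop} equilibria \cite{CZ}. For closed-loop equilibria the results we are aware of concern linear-quadratic games on Euclidean spaces. These include convergence theorems \cite{CRed,Red}, multiple stationary solutions of coupled Riccati equations \cite{WSE}, and cycles of the Riccati recursion in discrete time \cite{SHK}. The limit $N\to\infty$ in ergodic games is a different problem, for which see \cite{CR,Erg}. Stochastic games in discrete time may have no limit value \cite{RZ,Vig,Zil}, but those examples are not irreducible, whereas here the noise is non-degenerate and the state space is compact. To our knowledge, the three questions have remained open for \eqref{nash}.

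We answer them in the negative, within the following class of data:
\begin{equation}\label{ass}
\begin{split}
\bullet\ &H\in C^\infty(\T^d\times\R^d)\text{ and }C^{-1}I\le H_{pp}\le CI\text{ for some }C>0,\\
\bullet\ &F(x,m)=\textstyle\int K(x,y)\,dm(y),\text{ with $K$ smooth and }K(x,y)=K(y,x),\\
\bullet\ &\text{\eqref{mono} holds, with strict inequality if }m\ne m'.
\end{split}
\end{equation}
The associated MFG is therefore potential as well as strictly monotone. We call a vector $(v_1,\dots,v_N)$ \emph{symmetric} if $v_i(x)=U(x_i,(x_j)_{j\ne i})$ for a single function $U$ that is invariant under permutations of its last $N-1$ arguments.

\begin{thm}\label{main}
Let $N\ge2$ and $d\ge3$, and let $v$ denote the solution to \eqref{nash} with $v(0,\cdot)=0$. Each of the following occurs for some $H,F$ satisfying \eqref{ass}.
\begin{itemize}
\item[{\it i)}] There is no limit value: $v$ is global, and for all $i$ and $x$
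\[
-\infty<\liminf_{T\to\infty}\frac{v_i(T,x)}T<\limsup_{T\to\infty}\frac{v_i(T,x)}T<\infty.
\]
\item[{\it ii)}] System \eqref{nash} has a symmetric solution $\lambda t+w_i(t,x)$, with $w$ periodic in $t$ and $D_iw_i$ not constant in $t$, and $v_i(T,\cdot)-\lambda T-w_i(T,\cdot)\to0$ in $C^1$ as $T\to\infty$.
\item[{\it iii)}] System \eqref{erg} has at least $M$ symmetric solutions with pairwise different constants $\lambda_1=\dots=\lambda_N$, where $M$ is any given integer.
\end{itemize}
\end{thm}

All three statements are consequences of the next one, by which \eqref{ass} places essentially no restriction on the dynamics of \eqref{nash}.

\begin{thm}\label{real}
Let $N\ge2$, $1\le n<d$, $\nu\ge1$ and $\eta>0$. Let $B\subset\R^n$ be a closed ball, $r\in C^\infty(B)$, and let $X$ be a smooth vector field on $B$ that points strictly inward on $\partial B$. Then there exist $H,F$ satisfying \eqref{ass}, a number $\delta>0$, a field $\widetilde X$ and a function $\tilde r$ with
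\[
\|\widetilde X-X\|_{C^\nu(B)}+\|\tilde r-r\|_{C^\nu(B)}<\eta,
\]
and a Lipschitz map $\Phi$ from $B$ into the symmetric vectors of class $C^1$, with $\xi\mapsto D_1\Phi_1(\xi)$ injective, such that:
\begin{itemize}
\item[{\it i)}] for every solution of $\xi'=\widetilde X(\xi)$ in $B$, a classical solution to \eqref{nash} is given by
\begin{equation}\label{form}
\bar v_i(t,\cdot)=\Phi_i(\xi(\delta t))+\int_0^{\delta t}\tilde r(\xi(s))\,ds;
\end{equation}
\item[{\it ii)}] if $v(0,\cdot)$ is smooth and symmetric and $\|v(0,\cdot)\|_{C^1}\le\delta$, then the solution $v$ to \eqref{nash} is global, and $v_i(t_0+t,\cdot)-c_0-\bar v_i(t,\cdot)\to0$ in $C^1$ as $t\to\infty$, for some $t_0,c_0$ and some $\bar v$ of the form \eqref{form} with $\xi(0)\in\partial B$.
\end{itemize}
\end{thm}

Let us describe the mechanism. A cost that depends only on the positions of the \emph{other} players does not affect \eqref{mono}, nor the open-loop or mean-field equilibria. It was observed in \cite{CR} that such a cost can nevertheless support many equilibria in strategies with memory. We use it to destabilize the Markovian one. If $v_i$ contains a large term $\sum_{j\ne i}W(x_j)$, a small change in the feedback of player $j$ has a visible effect on player $i$, who changes his own feedback in turn. For suitable data, \eqref{nash} is then a small perturbation of
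\begin{equation}\label{model}
\partial_t\phi_i=\sum_j\Ac_j\phi_i-\sum_{j\ne i}b\cdot D_j\phi_j,
\end{equation}
where $\Ac=\Delta+\gamma\cdot\nabla$ and $b$ is a constant vector. The first order part of \eqref{model} is not hyperbolic, a known feature of non-cooperative games \cite{BrSh}, and at a critical value of $b$ it exactly balances the diffusion on finitely many modes.

We find these modes by expanding the linearized system in eigenfunctions of the Laplacian, as is done for MFG systems in \cite{Cir}. We then prescribe the flow on the centre manifold through the non-quadratic part of $H$. This last step follows the method of realization of vector fields in parabolic equations, see \cite{Pol}. For Theorem \ref{main}~{\it i)} we realize a version of Bowen's attracting heteroclinic cycle, along which time averages are known to diverge \cite{Gau,Tak}.

Our data depend on $N$, and $H$ is not the model Hamiltonian $\frac12|p|^2$. For the latter we prove only the non-uniqueness of solutions to \eqref{erg}, see Proposition \ref{quad}.

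\smallskip
Section \ref{s_bif} contains the bifurcation analysis and the proof of Theorem \ref{real}. Theorem \ref{main} is deduced in Section \ref{s_appl}.

\section{Bifurcation analysis}\label{s_bif}

\subsection{Notations and preliminaries}

Tori carry the normalized Lebesgue measure, and $\langle f\rangle$ is the mean of $f$. The letters $i,j,l$ label players, $a\in\{1,\dots,n\}$ labels coordinates, $x_i^a$ is the $a$-th coordinate of $x_i$, and $e_a$ is the $a$-th unit vector. We identify $\R^n$ with $\R^n\times\{0\}\subset\R^d$, and set $\one_I=\sum_{a\in I}e_a$ and $\one=\one_{\{1,\dots,n\}}$. Since \eqref{nash} is semilinear, a solution with smooth initial datum is unique, smooth, and can be continued as long as its $C^1$ norm stays bounded.

We need the centre manifold theorem in its global form, see \cite[Chapter 6]{Hen} and \cite{CL}. Let $\Lc$ generate an analytic semigroup on a Banach space $\Yc$, and let $\Zc$ be an associated fractional power space of exponent $\vartheta<1$.

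\begin{thm}\label{cm}
Suppose that the spectrum of $\Lc$ consists of a semisimple eigenvalue $0$ of finite multiplicity, with spectral projection $P$, and of a closed subset of $\{\mathrm{Re}\,z<0\}$. Given $\nu\ge1$ there are $\eta_0,c_1,C>0$ with the following property. Let $\Nc:\Zc\to\Yc$ and its derivatives up to order $\nu+1$ be continuous and bounded by $\eta_1\le\eta_0$, and consider
\[
u'=\Lc u+\Nc(u).
\]
The solutions defined on $\R$ with $(I-P)u$ bounded fill the graph of a map $\Sigma:P\Zc\to(I-P)\Zc$. One has $\|\Sigma\|_{C^\nu}\le C\eta_1$, and $\Sigma$ depends continuously on $\Nc$ in the uniform norms. For every solution $u$ on $[0,\infty)$ there is a solution $\bar u$ on the graph such that
\[
\|u(t)-\bar u(t)\|_{\Zc}\le Ce^{-c_1t}\|(I-P)u(0)-\Sigma(Pu(0))\|_{\Zc}\qquad\text{for all }t\ge0.
\]
\end{thm}

We fix $q>Nd$ and $\vartheta<1$ with $2\vartheta>1+Nd/q$. For first order perturbations of the Laplacian on $L^q$, the space $\Zc$ then embeds into $C^1$.

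A constant vector $b\neq0$ is not a gradient on the torus. It can however be approximated by a gradient times a positive weight.

\begin{lem}\label{saw}
For all $b\in\R^d$ and $\delta>0$ there are $W,\rho\in C^\infty(\T^d)$ such that
\[
0<\rho\le1,\qquad\langle W\rangle=0,\qquad\|W\|_\infty\le\delta^2,\qquad\|\rho\nabla W-b\|_{L^q}\le\delta^2.
\]
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty((0,2\pi)^d)$ with $0\le\chi\le1$ and $(|b|+1)\|1-\chi\|_{L^q}\le\delta^2$. Let $W_0$ be smooth and periodic, with zero mean and $\nabla W_0=b$ on the support of $\chi$. Set $\rho_0=\chi+\tau(1-\chi)$, where $0<\tau\le1$ and $\tau\|\nabla W_0\|_\infty\le1$. Then $\rho_0\nabla W_0-b=(1-\chi)(\tau\nabla W_0-b)$. It suffices to put $W(y)=W_0(hy)/h$ and $\rho(y)=\rho_0(hy)$ for a large integer $h$.
\end{proof}

\subsection{The linearized system}

We begin with \eqref{model} for $\gamma=0$ and $b=2\cdot\one$, that is, with
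\[
(\Lc_0\phi)_i=\sum_j\Delta_j\phi_i-2\sum_{j\ne i}\one\cdot D_j\phi_j .
\]
For the moment $\phi$ is complex and not necessarily symmetric. Let $k=(k_1,\dots,k_N)\in(\Z^d)^N$ and $\sigma_j=\one\cdot k_j$. On the functions $e^{\iu k\cdot x}z$, $z\in\mathbb C^N$, the operator $\Lc_0$ acts as the matrix
\begin{equation}\label{matrix}
-|k|^2I-2\iu M(\sigma),\qquad M(\sigma)_{ij}=\sigma_j\ \text{ if }j\ne i,\qquad M(\sigma)_{ii}=0.
\end{equation}
We say that $k$ is \emph{critical, of type $(I,J)$}, if $k_i=\one_I$ and $k_j=-\one_J$ for some $i\ne j$ and some $I,J\subset\{1,\dots,n\}$ with $|I|=|J|\ge1$, while all the other $k_l$ vanish.

\begin{lem}\label{spec0}
If $k$ is critical, then $0$ is a simple eigenvalue of \eqref{matrix} and the other eigenvalues are negative. If $k\ne0$ is not critical, all the eigenvalues have negative real part.
\end{lem}

\begin{proof}
If $k$ is critical, then $|k|^2=2|I|$, and the only non-zero eigenvalues of $M(\sigma)$ are $\pm\iu|I|$, both simple. This gives the first assertion.

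Now let $k\ne0$ be arbitrary, and let $\mu\ne0$ be an eigenvalue of $M(\sigma)$. The columns with $\sigma_j=0$ vanish, so we may delete them together with the corresponding rows. Let $u_\pm$ be the vectors with entries $\max(\pm\sigma_j,0)^{1/2}$, and $S_\pm=|u_\pm|^2$. Conjugation by $\diag(|\sigma_j|^{1/2})$ turns the remaining matrix into $M_s+M_a$, where
\[
M_s=u_+u_+^T-u_-u_-^T-\diag(\sigma_j),\qquad M_a=u_-u_+^T-u_+u_-^T .
\]
The first matrix is symmetric, and the second is skew-symmetric with norm $\sqrt{S_+S_-}$. If $z$ is a unit eigenvector for $\mu$, we get
\begin{equation}\label{chain}
2|\mathrm{Im}\,\mu|=2|M_az\cdot\bar z|\le2\sqrt{S_+S_-}\le S_++S_-=\sum_j|\sigma_j|\le|k|^2,
\end{equation}
the last inequality because $k$ has integer entries. Hence the eigenvalue $-|k|^2-2\iu\mu$ has negative real part, unless equality holds throughout \eqref{chain}.

Suppose that it does. Then each $k_j$ has the form $\pm\one_I$, with $I$ possibly empty, and $S_+=S_-=:S>0$. Moreover $z$ is an eigenvector of $M_a$ for an eigenvalue of maximal modulus, so it is a multiple of $u_+\pm\iu u_-$. It is then an eigenvector of $M_s$ too. But $(M_sz)_j$ equals $(S-|\sigma_j|)z_j$ if $\sigma_j>0$, and $-(S-|\sigma_j|)z_j$ if $\sigma_j<0$. Since $S\ge|\sigma_j|$, we must have $|\sigma_j|=S$ whenever $\sigma_j\ne0$. So exactly one $\sigma_j$ is positive and exactly one is negative, and $k$ is critical.
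\end{proof}

We will keep only the modes of type $(\{a\},\{a\})$. Set
\[
c(\theta)=\cos\theta+\sin\theta,\qquad S_j^a(x)=\sum_{l\ne j}c(x_j^a-x_l^a),
\]
and define, for $a=1,\dots,n$,
\[
\psi_i^a=\sum_{j\ne i}S_j^a,\qquad\ell^a(\phi)=\langle\phi_1\,c(x_2^a-x_1^a)\rangle,\qquad\psi^0_i=1,\qquad\ell^0(\phi)=\langle\phi_1\rangle .
\]
Since $c'(\theta)=c(-\theta)$, we have
\begin{equation}\label{grad}
D_j\psi_j^a=-S_j^a\,e_a .
\end{equation}
Together with $\sum_j\Delta_j\psi^a_i=-2\psi^a_i$, this gives $\Lc_0\psi^a=0$. If $\phi$ is symmetric, an integration by parts yields
\[
\ell^a(\Lc_0\phi)=-2\ell^a(\phi)+2\langle\phi_2\,c(x_1^a-x_2^a)\rangle=0 .
\]
Finally, $\ell^0,\dots,\ell^n$ are dual to $\psi^0,\dots,\psi^n$.

The other critical modes are removed by a weak shear in the last coordinate; this is where $n<d$ is used. For small real $\tau$, let $-\Lambda(\tau)$ be the eigenvalue close to $0$ of $\frac{d^2}{d\theta^2}+\iu\tau\cos\theta$ on $\T$. It is simple and analytic in $\tau$. The shift by $\pi$ shows that it is even, and complex conjugation then shows that it is real. The eigenfunction is $1+\iu\tau\cos\theta+O(\tau^2)$, so averaging the eigenvalue equation gives
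\[
\Lambda(\tau)=\tfrac12\tau^2+O(\tau^4).
\]
For small $\eps>0$ we put
\[
\gamma(y)=\eps\cos(y^d)\sum_{a=1}^na\,e_a,\qquad\Ac=\Delta+\gamma\cdot\nabla,\qquad b=2\sum_{a=1}^n\big(1+\Lambda(\eps a)\big)e_a,
\]
and we denote by $\Lc_\eps$ the operator on the right-hand side of \eqref{model}. Note that $\operatorname{div}\gamma=0$.

\begin{lem}\label{spec}
For small $\eps>0$, the operator $\Lc_\eps$ on the real symmetric vectors in $L^q$ satisfies the hypotheses of Theorem \ref{cm}, and
\[
P\phi=\ell^0(\phi)\psi^0+\sum_{a=1}^n\ell_\eps^a(\phi)\psi_\eps^a,
\]
where $\psi^a_\eps\to\psi^a$ in $C^1$ and $\ell_\eps^a\to\ell^a$ in $(L^q)^*$ as $\eps\to0$.
\end{lem}

\begin{proof}
We first work with all complex vectors. The operator $\Lc_\eps-\Lc_0$ has order one and coefficients $O(\eps)$. By Lemma \ref{spec0} and perturbation theory \cite{Kato}, the spectrum of $\Lc_\eps$ lies in a fixed half-plane $\{\mathrm{Re}\,z\le-c_2\}$, $c_2>0$, except for the eigenvalues issuing from $0$. Their total projection is continuous in $\eps$ as a map from $L^q$ to $W^{2,q}$.

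The frequencies in the first $n$ coordinates of each player are preserved by $\Lc_\eps$. Hence these eigenvalues are the following: the eigenvalue $0$ on constant vectors, and one simple eigenvalue in each class of frequencies that contains a critical $k$. On such a class, $\Lc_\eps$ is the sum of a scalar operator with separated variables and of the constant matrix $-\iu M((b\cdot k_j)_j)$. Write $b_I=b\cdot\one_I$ and $E_I=|I|+\Lambda(\eps\sum_{a\in I}a)$. If $k$ has type $(I,J)$, the eigenvalue close to $0$ is therefore
\[
-E_I-E_J+\sqrt{b_Ib_J}=-\Big(E_I-\frac{b_I}2\Big)-\Big(E_J-\frac{b_J}2\Big)-\frac12\Big(\sqrt{b_I}-\sqrt{b_J}\Big)^2 .
\]
The quantity $E_I-b_I/2$ vanishes if $|I|=1$, while for $|I|\ge2$ it equals
\[
\frac{\eps^2}2\Big[\Big(\sum_{a\in I}a\Big)^2-\sum_{a\in I}a^2\Big]+O(\eps^4)>0 .
\]
Besides, the numbers $b_{\{a\}}$ are pairwise different. So the eigenvalue is zero if $I=J=\{a\}$, and negative otherwise.

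Let $P_\eps^a$ be the sum of the spectral projections of type $(\{a\},\{a\})$. It is continuous in $\eps$, and it commutes with complex conjugation and with permutations of the players. Permutations act transitively on the frequencies of this type, so $P_\eps^a$ has rank at most one on symmetric vectors. There $P_0^a=\ell^a(\cdot)\psi^a$, and we conclude by setting $\psi_\eps^a=P_\eps^a\psi^a$. The projection onto the constants is $\ell^0(\cdot)\psi^0$, because each $(\Lc_\eps\phi)_i$ has zero mean.
\end{proof}

\subsection{The reduced vector field}

Let $K_0(x,y)=2\sum_{a=1}^n\cos(x^a-y^a)$. To a polynomial $g=g(p^1,\dots,p^n)$ we associate
\begin{equation}\label{Gdef}
\Gc_i(\phi)=\sum_{j\ne i}\big[g(D_j\phi_j)+K_0(x_i,x_j)\big],
\end{equation}
and, writing $\xi\cdot\psi=\sum_{a=1}^n\xi_a\psi^a$,
\[
X_g(\xi)=\big(\ell^a(\Gc(\xi\cdot\psi))\big)_{a=1}^n,\qquad r_g(\xi)=\ell^0(\Gc(\xi\cdot\psi)).
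\]
After a translation we may assume that the ball $B$ of Theorem \ref{real} lies in $(0,\infty)^n$.

\begin{lem}\label{reduced}
There are a polynomial $r^*$ with $\|r^*-r\|_{C^\nu(B)}<\eta/2$ and a smooth field $X^*$ on $\R^n$ such that:
\begin{itemize}
\item[{\it i)}] $X^*=X$ on $B$, and the forward orbit of $0$ under $X^*$ reaches $\partial B$;
\item[{\it ii)}] on every ball, $X^*$ is a $C^\nu$ limit of fields $X_g$ with $r_g=r^*$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel $K_0$ contributes $\one$ to $X_g$ and nothing to $r_g$. By \eqref{grad}, a monomial $(-p)^\alpha$ in $g$ contributes
\[
J_{\alpha_a}\prod_{a'\ne a}M_{\alpha_{a'}}\ \xi^\alpha\quad\text{to }(X_g)_a,\qquad\qquad(N-1)\prod_{a}M_{\alpha_a}\ \xi^\alpha\quad\text{to }r_g,
\]
where
\[
M_h=\langle(S_2^1)^h\rangle,\qquad J_h=\sum_{j\ne1}\langle c(x_2^1-x_1^1)(S_j^1)^h\rangle .
\]
Clearly $J_0=0$, and $M_h>0$ for even $h$. Let $h$ be odd. Shifting $x_j^1$ by $\pi$ changes the sign of $S_j^1$, so $M_h=0$ and only $j=2$ contributes to $J_h$. The terms of $S_2^1$ are exchangeable, hence $J_h=M_{h+1}/(N-1)>0$.

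Two facts follow. First, using monomials with only even exponents we can make $r_g$ equal to any polynomial in $\xi_1^2,\dots,\xi_n^2$. Such polynomials are dense in $C^\nu(B)$, so we find $g_0$ such that $r^*:=r_{g_0}$ is as required. We write $X_{g_0}=\one+Y$, and note that $Y(0)=0$. Second, if $\alpha_a$ is the only odd entry of $\alpha$, then $(-p)^\alpha$ adds a positive multiple of $\xi^\alpha e_a$ to $X_g$ and leaves $r_g$ unchanged. Thus {\it ii)} holds for every field
\[
X^*=\one+Y+Z,\qquad Z\text{ smooth, with $Z_a$ odd in $\xi_a$ and even in the other variables.}
\]
In particular $Z$ may be any smooth field with compact support in $(0,\infty)^n$, extended by reflections.

It remains to choose $Z$. The orbit of $0$ under $\one+Y$ lies in $(0,\infty)^n$ for small positive times. Extend $X$ smoothly near $B$. We prolong this short orbit to an embedded arc in $(0,\infty)^n$ that meets $B$ only at its final point, and that coincides near this point with an orbit of $X$. We then take $Z$ so that $X^*=X$ on $B$ and the arc is an orbit of $X^*$.
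\end{proof}

\subsection{Realization of vector fields}

\begin{proof}[Proof of Theorem \ref{real}]
Take $R$ such that $B$ and the orbit joining $0$ to $\partial B$ lie in $\{|\xi|<R\}$. Fix $\eta'\in(0,\eta/4)$ so small that the following holds for every field $\eta'$-close to $X^*$ in $C^1(\{|\xi|\le R\})$: the field points inward on $\partial B$, and its orbits starting in $\{|\xi|\le\eta'\}$ reach $\partial B$ without leaving $\{|\xi|<R\}$.

By Lemmas \ref{reduced} and \ref{spec} we can fix first $g$, and then $\eps$, so that
\begin{equation}\label{first}
\big(\ell_\eps^a(\Gc(\xi\cdot\psi_\eps))\big)_{a=1}^n\quad\text{and}\quad\ell^0(\Gc(\xi\cdot\psi_\eps))
\end{equation}
are $\eta'/2$-close to $X^*$ and $r^*$ in $C^\nu(\{|\xi|\le R\})$, and $D_1\psi^1_{\eps,1},\dots,D_1\psi^n_{\eps,1}$ are linearly independent. Let $R_1>1$ be such that $|D(\xi\cdot\psi_\eps)|\le R_1-1$ for $|\xi|\le R$. Integrating $g$ in the direction $b$ and cutting off, we find $h_1\in C_c^\infty(\R^d)$ with $b\cdot\nabla h_1=g$ on $\{|p|\le R_1\}$. From now on $g$ stands for $b\cdot\nabla h_1$, which does not change \eqref{first}. The only parameter left is $\delta$, and the constants below do not depend on it.

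\smallskip
\emph{Step 1: the game.} Let $W,\rho$ be given by Lemma \ref{saw}, and set
\[
h(p)=\tfrac12|p|^2-\delta h_1(p),\qquad V=-(N-1)\delta^{-2}\Ac W,\qquad K_1(x,y)=\sum_{k\in\Z^d}e^{-|k|^2}\cos\big(k\cdot(x-y)\big).
\]
We define
\begin{equation}\label{data}
\begin{split}
H(x,p)&=\delta^2\rho(x)h(p)-\gamma(x)\cdot p+V(x),\\
K(x,y)&=V(x)+V(y)+(N-1)\big(\delta K_0(x,y)+\delta^2K_1(x,y)\big).
\end{split}
\end{equation}
For small $\delta$ the Hamiltonian is uniformly convex. The terms $V(x)+V(y)$ do not contribute to \eqref{mono}. The Fourier coefficients of $K_0$ and $K_1$, as functions of $x-y$, are non-negative and positive respectively. Hence \eqref{ass} holds.

\smallskip
\emph{Step 2: a change of unknowns.} Let $\omega(t,y)$ have zero mean and solve $\partial_t\omega=\Ac\omega$, and write
\begin{equation}\label{change}
v_i=\delta^{-2}\sum_{j\ne i}\big(W(x_j)-\delta\,\omega(t,x_j)\big)+\phi_i .
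\end{equation}
Then $D_iv_i=D_i\phi_i$. Since $b\cdot\nabla h(p)=b\cdot p-\delta g(p)$, substitution shows that $v$ solves \eqref{nash} if and only if
\begin{equation}\label{phi}
\partial_t\phi=\Lc_\eps\phi+\delta\,\Gc(\phi)+\delta\,\Tc(\phi,\omega)+\delta^2\Rc(\phi),\qquad\partial_t\omega=\Ac\omega,
\end{equation}
where $\Gc$ is given by \eqref{Gdef} and
\begin{align*}
\Tc_i&=\sum_{j\ne i}\rho(x_j)\nabla\omega(x_j)\cdot\nabla h(D_j\phi_j),\\
\Rc_i&=\sum_{j\ne i}\Big[\Big(\frac{(b-\rho\nabla W)(x_j)}{\delta^2}-\rho(x_j)D_j\phi_i\Big)\cdot\nabla h(D_j\phi_j)+K_1(x_i,x_j)\Big]-\rho(x_i)h(D_i\phi_i).
\end{align*}

\smallskip
\emph{Step 3: the invariant manifold.} Let $\Yc$ be the space of pairs $(\phi,\omega)$ in $L^q$ with $\phi$ symmetric and $\langle\omega\rangle=0$. As $\operatorname{div}\gamma=0$, the spectrum of $\Ac$ on functions with zero mean lies in $\{\mathrm{Re}\,z\le-1\}$. So $\Lc_\eps\oplus\Ac$ satisfies the hypotheses of Theorem \ref{cm}.

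We multiply $\Tc$ and $\Rc$ pointwise by $\zeta(|D\phi|)\prod_j\zeta(|\nabla\omega(x_j)|)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ on $[-R_1,R_1]$. The coefficients in $\Gc,\Tc,\Rc$ are bounded in $L^q$ uniformly in $\delta$, by Lemma \ref{saw}, and $\Zc\subset C^1$. After this truncation, the three maps are therefore bounded from $\Zc$ to $\Yc$ together with their derivatives of any given order, uniformly in $\delta$.

Theorem \ref{cm} provides a map $\Sigma=O(\delta)$ in $C^\nu$. Its $\omega$-component is zero, since a solution of $\partial_t\omega=\Ac\omega$ with zero mean that is bounded on $\R$ vanishes. The system is invariant under the addition of a constant to $\phi$, so $\Sigma$ does not depend on the coordinate along $\psi^0$. The invariant manifold thus consists of the points
\[
\phi=\xi_0\psi^0+\xi\cdot\psi_\eps+\Sigma(\xi),\qquad\omega=0 .
\]
On it $\Tc=0$, and the flow reads
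\[
\frac{d\xi}{dt}=\delta\widetilde X(\xi),\qquad\frac{d\xi_0}{dt}=\delta\,\tilde r(\xi),
\]
where $\widetilde X$ and $\tilde r$ differ from \eqref{first} by $O(\delta)$ in $C^\nu$. For small $\delta$ they are $\eta'$-close to $X^*$ and $r^*$ on $\{|\xi|\le R\}$, and the truncation is inactive there. This proves {\it i)}, with
\[
\Phi_i(\xi)=\delta^{-2}\sum_{j\ne i}W(x_j)+\big(\xi\cdot\psi_\eps+\Sigma(\xi)\big)_i ;
\]
the solutions are smooth by parabolic regularity. The map $\xi\mapsto D_1\Phi_1(\xi)$ is injective, being the sum of an injective linear map and of a map with Lipschitz constant $O(\delta)$.

\smallskip
\emph{Step 4: small final costs.} Let $v$ be as in {\it ii)}. In \eqref{change} we take $\omega(0)=W/\delta$, so that $\phi(0)=v(0)$ and $\|\omega(0)\|_\infty\le\delta$. For $0<t\le1$ we have the standard estimates
\[
\|\nabla\omega(t)\|_\infty\le C\delta\,t^{-1/2},\qquad\|e^{t\Lc_\eps}\|_{L^\infty\to C^1}\le Ct^{-1/2},\qquad\|e^{t\Lc_\eps}\|_{L^q\to\Zc}\le Ct^{-\vartheta},
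\]
and $e^{t\Lc_\eps}$ is uniformly bounded on $C^1$. As long as $t\le1$ and $\|\phi\|_{C^1}\le1$, Duhamel's formula for the untruncated system \eqref{phi} gives
\[
\|\phi(t)\|_{C^1}\le C\delta+C\delta\int_0^t(t-s)^{-\vartheta}ds+C\delta^2\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le C\delta .
\]
For small $\delta$ the solution therefore exists on $[0,1]$. Since $\int_0^1(1-s)^{-\vartheta}s^{-1/2}ds<\infty$, the same formula yields $\|(\phi,\omega)(1)\|_{\Zc}\le C\delta$.

For $t\ge1$ we solve the truncated system with this datum. By Theorem \ref{cm}, the solution stays within $C\delta e^{-c_1t}$ of a solution on the invariant manifold. The $\xi$-coordinate of the latter is $O(\delta)$ at $t=1$. By the choice of $\eta'$ it remains in $\{|\xi|<R\}$, reaches $\partial B$ at some time $t_0$, and then stays in $B$. The truncation is thus never active, and \eqref{change} defines a global solution to \eqref{nash} with the asymptotic behaviour stated in {\it ii)}.
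\end{proof}

\subsection{Additional remarks}

\begin{rem}\label{param}\textit{Dependence on parameters.}
Let $X_\beta=X+\sum_l\beta_lX^l$, where $\beta$ varies in a compact cube and the smooth fields $X^l$ are supported in the interior of $B$. By the proof of Lemma \ref{reduced}, the reflected extension of each $X^l$ is approximated by the contribution of a polynomial $g^l$ that does not affect $r_g$. We can then run the proof above with $g+\sum_l\beta_lg^l$, with $h_1$ affine in $\beta$, and with the same $\eps$ and $\delta$ for all $\beta$. By Theorem \ref{cm}, the resulting fields $\widetilde X_\beta$ are continuous in $\beta$ for the uniform norm. They are bounded in $C^\nu$, so they are continuous in $C^{\nu-1}$ as well.
\end{rem}

\begin{rem}\textit{Further consequences.}
Hyperbolic invariant sets persist under $C^1$-small perturbations. For $d\ge4$, Theorem \ref{real} therefore yields games satisfying \eqref{ass} whose feedbacks follow a suspended horseshoe. Note also that all the solutions we construct have bounded gradients, so $H$ may be modified at will for large $|p|$.
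\end{rem}

We do not know whether statements {\it i)} and {\it ii)} of Theorem \ref{main} can occur for $d\le2$, or for $H=\frac12|p|^2$. The underlying instability, however, is already present in the simplest quadratic game.

\begin{prop}\label{quad}
Let $N=2$, $d=1$, $H=\frac12p^2$ and $F(x,m)=2\kappa\int\cos y\,dm(y)$, so that \eqref{mono} holds with equality. There is $\kappa^*>0$ at which a curve of non-trivial symmetric solutions to \eqref{erg} bifurcates from the trivial ones, $v_1=2\kappa\cos x_2$, $v_2=2\kappa\cos x_1$.
\end{prop}

\begin{proof}
Write $v_1(x,y)=v_2(y,x)=2\kappa\cos y+\phi(x,y)$ and $\phi^*(x,y)=\phi(y,x)$. We look for $\phi\in H^3(\T^2)$ with zero mean and even in each variable. Let $(-\Delta)^{-1}$ include the removal of the mean. Then \eqref{erg} is equivalent to
\[
\phi=\kappa\Kc\phi-(-\Delta)^{-1}\big(\tfrac12\phi_x^2+\phi^*_y\phi_y\big),\qquad\Kc\phi=(-\Delta)^{-1}(2\sin y\,\phi_y^*).
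\]
The operator $\Kc$ is compact, and on $c_{k,l}=\cos kx\cos ly$ it acts by
\[
\Kc c_{k,l}=\frac{k\,c_{l,k+1}}{l^2+(k+1)^2}-\frac{k\,c_{l,k-1}}{l^2+(k-1)^2},
\]
the term $c_{0,0}$ being omitted. The span of the modes with $kl=0$ is invariant, and $\Kc^2=0$ on it. So the non-zero eigenvalues and their multiplicities can be computed on the quotient, which is spanned by the modes with $k,l\ge1$.

Change the sign of $c_{k,l}$ when $k-l\equiv1,2\pmod4$. Then all the entries of the quotient matrix become non-negative. This matrix is irreducible, since two steps lead from $(k,l)$ to each admissible $(k\pm1,l\pm1)$, while one step changes the parity of $k+l$. Its fourth power has a positive diagonal entry. By the Krein--Rutman theorem \cite[Chapter V]{Sch}, its spectral radius $1/\kappa^*$ is a positive and algebraically simple eigenvalue. The Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CrRa} gives the assertion.
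\end{proof}

\section{Two applications}\label{s_appl}

We now prove Theorem \ref{main} by choosing $X$ and $r$ in Theorem \ref{real}.

\subsection{Stationary and periodic solutions}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Take $n=1$, $B=[0,2\pi M-\pi]$, $X(\xi)=\cos\xi$ and $r(\xi)=\xi$. For small $\eta$, the field $\widetilde X$ has a zero $\xi_l$ near $\frac\pi2+2\pi l$ for each $l=0,\dots,M-1$. By \eqref{form}, $\Phi(\xi_l)$ solves \eqref{erg} with constant $\delta\tilde r(\xi_l)$. These constants are pairwise different.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Take $n=2$, $B=\{|\xi|\le2\}$, $X(\xi)=(1-|\xi|^2)\xi+\xi^\perp$ and $r=0$. The return map of $X$ on the segment $[\frac12,2]\times\{0\}$ is increasing and has a single fixed point, which is hyperbolic and attracting. The same holds for $\widetilde X$ if $\eta$ is small. So every orbit of $\widetilde X$ starting on $\partial B$ converges exponentially to a non-constant periodic solution $\hat\xi$.

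Inserting $\hat\xi$ in \eqref{form} gives a solution $\lambda t+w_i$ with $w$ periodic. Here $D_iw_i$ is not constant in $t$, because $D_1\Phi_1$ is injective. Since $\Phi$ and $\tilde r$ are Lipschitz, Theorem \ref{real}~{\it ii)} gives the required convergence, after a shift in time and the addition of a constant to $w$.
\end{proof}

\subsection{A game without limit value}

Consider the planar field $X_0$ given, for $z=(x,y)$, by
\begin{equation}\label{square}
x'=(1-x^2)(x-2y),\qquad y'=(1-y^2)(y+2x).
\end{equation}
It commutes with the rotation by $\pi/2$, and it points outward on the circle $|z|=\frac1{10}$. The corners of $Q=[-1,1]^2$ are saddles with eigenvalues $2$ and $-6$, and the sides of $Q$ join them counterclockwise. We number the sides $x=1$, $y=1$, $x=-1$, $y=-1$ from $1$ to $4$.

\begin{lem}\label{bowen}
Let $\widetilde X$ be sufficiently close to $X_0$ in $C^3$, and $\tilde r$ be continuous and uniformly close to $x$, on $\{\frac1{10}\le|z|\le3\}$. Suppose that the four saddles of $\widetilde X$ near the corners of $Q$ are still joined by separatrices running along the sides. If $z'=\widetilde X(z)$ and $|z(0)|=\frac1{10}$, then $\frac1s\int_0^s\tilde r(z)$ has no limit as $s\to\infty$.
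\end{lem}

\begin{proof}
We prolong each connection beyond its end points by the local unstable and stable manifolds. By the stable manifold theorem, the four curves so obtained are graphs, $C^2$-close to slightly extended sides of $Q$. Near $Q$ they are thus the zero sets of functions $u_1,\dots,u_4$ that are $C^2$-close to $1-x$, $1-y$, $1+x$, $1+y$. Since $\widetilde X\cdot\nabla u_l$ vanishes on $\{u_l=0\}$, we can write $\widetilde X\cdot\nabla u_l=f_lu_l$, with $f_1,\dots,f_4$ uniformly close to
\[
-(1+x)(x-2y),\qquad-(1+y)(y+2x),\qquad(1-x)(x-2y),\qquad(1-y)(y+2x).
\]
These four expressions add up to $-2|z|^2$.

The orbit stays in the region where $|z|\ge\frac1{10}$ and all the $u_l$ are positive. There $\sum_lf_l\le-\frac1{100}$, so that
\begin{equation}\label{decay}
(u_1u_2u_3u_4)(z(s))\le Ce^{-s/100}.
\end{equation}
The $\omega$-limit set is therefore contained in the cycle, and it contains a saddle. The orbit does not lie on the stable manifold of any of the saddles. Hence, together with a saddle, the limit set contains the connection leaving it, and so it is the whole cycle.

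Choose $s_h\to\infty$ such that $z(s_h)$ tends to the point of $\{u_1=0\}$ with $y=\frac12$. By \eqref{decay}, $u_1(z(s_h))\le Ce^{-s_h/100}$. As $f_1$ is bounded, there is $c_3>0$ such that
\[
u_1(z(s))\le Ce^{-s_h/200}\qquad\text{for all }s\in I_h=[s_h,(1+c_3)s_h].
\]
We have $f_2\le-1$ wherever $u_1$ is small and $u_2\le\frac34$. For large $h$ it follows that $u_2(z(s))\le e^{-(s-s_h)}$ on $I_h$. So the mean of $\tilde r(z)$ over $I_h$ converges to the value of $\tilde r$ at the saddle $\{u_1=u_2=0\}$, which is close to $1$. The same argument with $u_3,u_4$ gives intervals of the same form on which the mean converges to a number close to $-1$. If $\frac1s\int_0^s\tilde r(z)$ had a limit, both sequences of means would converge to it, a contradiction.
\end{proof}

The connections may be broken by the error in Theorem \ref{real}. We restore them by means of four parameters.

\begin{proof}[Proof of Theorem \ref{main} i)]
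For $l=1,\dots,4$, let $X^l$ be the outer normal of the $l$-th side of $Q$ times a non-negative smooth function, which is supported near the midpoint of that side and is positive at it. Set
\[
X_\beta=X_0+\sum_{l=1}^4\beta_lX^l,\qquad\beta\in[-\beta_0,\beta_0]^4,\qquad r(x,y)=x.
\]
Take $\beta_0$ so small that all the $X_\beta$ lie in the interior of the $C^3$ neighbourhood allowed by Lemma \ref{bowen}.

For a field $C^1$-close to $X_0$, an unstable and a stable separatrix run along the $l$-th side and cross the normal line through its midpoint. Let $d_l$ be the outer normal coordinate of the first crossing minus that of the second. It is a continuous function of the field in $C^1$, and it vanishes exactly when the connection is present. If $\beta_l>0$, the field $X_\beta$ crosses the $l$-th side only outward, and strictly so near the midpoint. Then the unstable separatrix meets the normal line outside $Q$ and the stable one meets it inside, so $d_l(X_\beta)>0$. In the same way $d_l(X_\beta)<0$ if $\beta_l<0$.

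The inversion $\xi=z/|z|^2$ carries $X_\beta$ and $r$ from $\{\frac1{10}\le|z|\le3\}$ to $\{\frac13\le|\xi|\le10\}$. We extend them smoothly to $B=\{|\xi|\le10\}$; the fields point inward on $\partial B$. Apply Theorem \ref{real} and Remark \ref{param} with $n=2$ and $\nu=4$, and read the resulting fields $\widetilde X_\beta$ in the variable $z$. If $\eta$ is small, the continuous function $\beta\mapsto d_l(\widetilde X_\beta)$ is positive on the face $\beta_l=\beta_0$ and negative on the face $\beta_l=-\beta_0$. By the Poincar\'e--Miranda theorem, the four functions have a common zero $\beta$.

Consider the game \eqref{data} corresponding to this $\beta$. By Theorem \ref{real}~{\it ii)}, the solution with zero final cost is global and satisfies, uniformly in $i$ and $x$,
\[
v_i(t_0+t,x)=\int_0^{\delta t}\tilde r(z(s))\,ds+O(1)\qquad\text{as }t\to\infty,
\]
where $z$ is an orbit of $\widetilde X_\beta$ with $|z(0)|=\frac1{10}$. Hence $v_i(T,x)/T$ stays bounded as $T\to\infty$, and by Lemma \ref{bowen} it does not converge.
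\end{proof}

The same proofs show that statements {\it i)} and {\it ii)} of Theorem \ref{main} hold, with the same $H$ and $F$, for all smooth symmetric final costs in a $C^1$ neighbourhood of zero.

\end{document}
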